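\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{art}[thm]{}

\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ocal}{{\mathscr O}}
\newcommand{\Lcal}{{\mathscr L}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\Tor}{({\mathbb G}_m^n)^{\rm an}}
\newcommand{\val}{{\rm val}}
\newcommand{\valbar}{\overline{\val}}
\newcommand{\Int}{{\rm int}}
\newcommand{\dets}{{\rm det}_\sigma}
\newcommand{\metr}{\|\ \|}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Tropical analytic varieties and canonical measures\\ by Weierstrass division}
\author{Claude}
\date{Autonomous unpublished manuscript}

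\begin{document}
\maketitle

\section{Introduction}

We work over a field $\K$ which is algebraically closed and complete for a non-trivial ultrametric absolute value. We write $v=-\log|\ |$ and $\Gamma=v(\K^\times)$, and we denote the ring of integers by $\K^\circ$ and its residue field by $k$. The coordinates $x_1,\dots,x_n$ of the torus define a continuous proper map
$$\val:\Tor\longrightarrow\R^n,\qquad \xi\mapsto(-\log|x_1(\xi)|,\dots,-\log|x_n(\xi)|)$$
on its Berkovich space. The image of a closed analytic subvariety $X$ is the {\it tropical variety} of $X$. For algebraic $X$, its structure was determined in \cite{BiGr} and \cite{EKL}. Gubler's paper \cite{Gu1} has two main results on the analytic case, a structure theorem and its application to canonical measures. We give short proofs of both. The first is Theorem 1.1 of \cite{Gu1}:

\begin{thm}\label{A}
If $X\subset\Tor$ is an irreducible closed analytic subvariety and $d=\dim X$, then $\val(X)$ is the union of a locally finite family of $\Gamma$-rational polytopes of dimension $d$. It is connected and totally concave.
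\end{thm}

The hard part is to see that $\val(X)$ is made of polytopes. Gubler takes this from Berkovich (\cite{Ber2}, Corollary 6.2.2), whose proof rests on de Jong's alterations. Ducros \cite{Du} avoids alterations by algebraizing $X$ and then using quantifier elimination for valued fields or the Bieri--Groves theorem. Martin \cite{Ma} uses Lipshitz's analytic quantifier elimination. None of these tools is needed here, and the algebraic case is not assumed. In \S3, a division with remainder on annuli shows that, locally on $\R^n$, a suitable monomial projection makes $X$ finite over a product of $d$ annuli and confines $\val(X)$ to finitely many affine graphs over $\R^d$. In \S4, the lying-over theorem shows that $\val(X)\to\R^d$ is open. This gives the polytopes and their dimension at once. The degree of the same projection gives the tropical multiplicities.

For the second result, let $K$ be a discretely valued field and let $\K$ be the completed algebraic closure of its completion. Suppose that the abelian variety $A$ over $K$ is {\it totally degenerate} over $\K$. This means that $A_\K^{\rm an}=\Tor/M$, where $\val$ identifies the group $M$ with a lattice $\Lambda$ of rank $n$ in $\R^n$. Then $\val$ induces $\valbar:A_\K^{\rm an}\to\R^n/\Lambda$. The following is Theorem 1.3 of \cite{Gu1}, the key to the case of the Bogomolov conjecture proved in \cite{Gu2}:

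\begin{thm}\label{B}
Let $X\subset A$ be a closed subvariety of pure dimension $d$. For canonically metrized ample line bundles $\overline L_1,\dots,\overline L_d$ on $A$, the measure
$$\mu=\valbar_*\bigl(c_1(\overline L_1|_X)\wedge\dots\wedge c_1(\overline L_d|_X)\bigr)$$
is a strictly positive piecewise Haar measure on $\valbar(X_\K^{\rm an})$. That is, this set decomposes into finitely many $d$-dimensional polytopes, and $\mu$ is a linear combination of their Lebesgue measures in which every coefficient is positive.
\end{thm}

The proof in \cite{Gu1}, \S\S6--8, uses a semistable alteration of $X$, Mumford models for an irrational decomposition over a larger field, and degrees of toric varieties. The extensions to arbitrary abelian varieties in \cite{Gu3} and \cite{GS} also use alterations. Another route is through the real differential forms of Chambert-Loir and Ducros or the $\delta$-forms of Gubler and K\"unnemann; see \cite{Li} for a recent treatment of subvarieties of toric varieties. There the final computation is short, but it presupposes the structure of tropical varieties, the theory of these forms, and their comparison with Chambert-Loir's measures (\cite{CD}, \S6.9; \cite{GK}, \S10).

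We compute $\mu$ from its definition. A canonical metric is given by a positive definite quadratic form. In \S5, we write this form as a sum of squares of linear forms and replace each square by a piecewise linear interpolation in one variable. In \S6, we find that the resulting measures are carried by finitely many grids on each face of the tropical variety, with constant mass along each grid. They are Riemann sums for $\mu$, and the density in Theorem \ref{formula} comes out as a sum of squares of determinants. The finer description of the measure on $X_\K^{\rm an}$ itself (\cite{Gu1}, \S9) is not treated here.

Several ideas are borrowed. Generic projections go back to \cite{BiGr}, and Proposition \ref{param} is modelled on the local parametrization of complex analytic sets. Related finiteness criteria are in \cite{Ra}, \S9, and multiplicities are defined by degrees of maps to tori in \cite{CD}, \S2. Concavity is deduced from the maximum principle as in \cite{EKL}, Remark 3.2.2, and \cite{Gu1}, \S5. Approximating the metric transversally to the tropical variety is Gubler's idea, and doing so afresh at each level of precision is as in \cite{GS}, \S3. For the tropicalization of theta series, see \cite{FRSS}. Shifted periodic hyperplane arrangements are a known source of Mumford degenerations (see \cite{EGS}, \S4). Our contribution is the two arguments outlined above. The standard results on which they depend are stated in \ref{boxes}--\ref{measures} and \ref{bundles}.

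\vspace{3mm}
\centerline{\it Terminology}
\vspace{1mm}

Affinoid always means strictly affinoid, and subvarieties are reduced. For a point $\xi$ of an analytic space, $\kappa(\xi)$ is the residue field of the valued field ${\mathscr H}(\xi)$. If $|g(\xi)|\le1$, then $\tilde g\in\kappa(\xi)$ is the residue of $g(\xi)$.

A polytope is {\it $\Gamma$-rational} if it is defined by finitely many inequalities $m\cdot u\ge c$ with $m\in\Z^n$ and $c\in\Gamma$. An affine map is {\it $\Gamma$-rational} if its linear part is rational and its constant terms lie in $\Gamma$. If $T$ is a locally finite union of polytopes, its {\it local cone} at $u\in T$ is the set of $w\in\R^n$ with $u+tw\in T$ for all small $t>0$. We call $T$ {\it totally concave} if the convex hull of every local cone is a linear subspace.

\section{Affinoid algebras and Chambert-Loir's measures}

This section fixes notation and lists the foundational facts that we quote. Only \ref{boxes} and \ref{facts}(a),(b) enter the proof of Theorem \ref{A}.

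\begin{art}\label{boxes}\rm
Any basis of the character group may serve as a system of coordinates on the torus. A {\it box} in $\R^n$ is a product, in some such system, of compact intervals with endpoints in $\Gamma$. The intervals may be points. A box {\it around} $u$ is one with $u$ in its interior.

For a box $P$, the set $U_P=\val^{-1}(P)$ is a product of annuli. Its affinoid algebra $\Ocal(P)$ consists of the Laurent series whose terms tend to $0$ uniformly on $U_P$. It is a domain of Krull dimension $n$, and the supremum norm of a series is the largest supremum norm of its terms. For a closed analytic subspace $Y$ of the torus, or of $U_{P_0}$ with $P_0\supset P$, we write $Y_P$ for the affinoid space $Y\cap U_P$. If $u\in\Gamma^n$, we abbreviate $Y_{\{u\}}$ to $Y_u$.

A monomial $cx^m$ has the constant absolute value $|c|e^{-m\cdot u}$ on $\val^{-1}(u)$, which we call its {\it size} at $u$. A term of $f\in\Ocal(P)$ is {\it dominant} on $S\subset P$ if, at every point of $S$, all other terms have strictly smaller size. In that case $f$ has no zero on $\val^{-1}(S)$.
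\end{art}

\begin{art}\label{facts}\rm
We use the following facts from rigid geometry.
\begin{itemize}
\item[(a)] An irreducible analytic space is connected and pure dimensional (\cite{Co}, \S2). Being reduced and having pure dimension $d$ are both inherited by non-empty affinoid subdomains (\cite{BGR}, 7.3.2).
\item[(b)] Let $R\to B$ be a finite homomorphism of affinoid algebras. Every $g\in B$ with $|g|_{\sup}\le1$ is a root of a monic polynomial over $R$ whose coefficients have supremum norm $\le1$ (\cite{BGR}, 6.2.2).
\item[(c)] Let $B$ be a reduced finite algebra over $R=\K\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle$. Then the generic rank of the $R$-module $B$ is
$$\sum_\xi\,[\kappa(\xi):k(\tilde z_1,\dots,\tilde z_d)],$$
summed over the points $\xi$ of the Berkovich spectrum of $B$ at which $\tilde z_1,\dots,\tilde z_d$ are algebraically independent over $k$.
\end{itemize}
Statement (c) is the classical stability theorem for the fraction field of a Tate algebra (\cite{BGR}, Theorem 5.3.2/1 and 3.6.2). Indeed, $R$ is finite over the Tate algebra in the variables $z_i+z_i^{-1}$, so ${\rm Frac}(R)$ is stable for the Gauss norm. The points $\xi$ are the extensions of this norm to the fields whose product is $B\otimes_R{\rm Frac}(R)$. All ramification indices are $1$ because $\Gamma$ is divisible.
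\end{art}

\begin{art}\label{measures}\rm
Let $X$ be an integral projective variety of dimension $d$ over $\K$. We recall the definition of the measures in Theorem \ref{B} (\cite{Ch}, \S2; for this formulation, see \cite{Gu3}, \S3, and \cite{GS}, \S2).

Every formal $\K^\circ$-model of $X$ is dominated by a model $\Xcal$ with reduced special fibre (\cite{BGR}, \S6.4). For each irreducible component $Y$ of that fibre, exactly one point $\xi_Y\in X^{\rm an}$ reduces to the generic point of $Y$, and $\kappa(\xi_Y)=k(Y)$ (\cite{Ber1}, Proposition 2.4.4). If the metrics of $\overline L_1,\dots,\overline L_d$ come from line bundles $\Lcal_1,\dots,\Lcal_d$ on $\Xcal$, then
\begin{equation}\label{dirac}
c_1(\overline L_1)\wedge\dots\wedge c_1(\overline L_d)=\sum_Y\deg_{\Lcal_1,\dots,\Lcal_d}(Y)\,\delta_{\xi_Y}.
\end{equation}
This is extended to roots of such metrics by multilinearity. If the metrics are uniform limits of roots of metrics given by nef models, then the measure is the weak limit of the corresponding measures. Multiplying a metric by a constant does not change the measure. For a projective scheme of pure dimension $d$, one sums over the irreducible components with their multiplicities.
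\end{art}

Sections $s_0,\dots,s_r$ which generate a line bundle define its {\it Fubini--Study metric} $\|s\|=|s|/\max_i|s_i|$. We say that $s_i$ is {\it maximal} at $\xi$ if $\|s_i(\xi)\|=1$.

\begin{lem}\label{mass}
Fubini--Study metrics are given by nef models. If $\overline L_1,\dots,\overline L_d$ carry such metrics, then the mass of $c_1(\overline L_1)\wedge\dots\wedge c_1(\overline L_d)$ at $\xi\in X^{\rm an}$ is as follows.
\begin{itemize}
\item[(a)] If, for some $j$, only one of the given sections of $L_j$ is maximal at $\xi$, then the mass is $0$.
\item[(b)] Suppose that, for every $j$, exactly two of them are maximal at $\xi$, with quotient $y_j$. Then the mass is $[\kappa(\xi):k(\tilde y_1,\dots,\tilde y_d)]$ if the $\tilde y_j$ are algebraically independent over $k$, and $0$ otherwise.
\end{itemize}
\end{lem}

\proof The sections define morphisms $X\to\PP^{r_j}$. Taking the closure of their joint graph, we find a model to which they all extend, and then such a model $\Xcal$ with reduced special fibre. The metrics are given by the pull-backs of $\Ocal(1)$, which are nef. The image in $\PP^{r_j}_k$ of the reduction of $\xi$ has as coordinates the residues of the quotients of the sections by a maximal one.

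Suppose that $\xi=\xi_Y$. In case (a), one of the maps $Y\to\PP_k^{r_j}$ is constant, so the degree in \eqref{dirac} vanishes. In case (b), each of them factors through a coordinate line, so the degree is that of $(\tilde y_1,\dots,\tilde y_d):Y\to(\PP^1_k)^d$, as claimed. If $\xi$ is none of the $\xi_Y$, then the mass is $0$. In case (b), the $\tilde y_j$ then lie in the residue field of a non-generic point of the special fibre, so they are algebraically dependent. \qed

\section{Finite projections to products of annuli}

We prove a version of Weierstrass division for Laurent series and iterate it to parametrize an analytic subvariety locally over $\R^n$. The section ends with a maximum principle.

\begin{lem}\label{division}
Let $Q\subset\R^{n-1}$ be a box and let $a<b$ be in $\Gamma$. Suppose that $f\in\Ocal(Q\times[a,b])$ has a dominant term on $Q\times\{a\}$ and a dominant term on $Q\times\{b\}$. Then $\Ocal(Q\times[a,b])/(f)$ is a finite $\Ocal(Q)$-module.
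\end{lem}

\proof After dividing $f$ by a monomial, we may assume that the dominant term on $Q\times\{b\}$ is $1$. Let $t$ be the dominant term on $Q\times\{a\}$ and let $r$ be its degree in $x_n$. The size of $t$ is $\ge1$ on $Q\times\{a\}$ and $\le1$ on $Q\times\{b\}$, so $r\ge0$. Write $|\ |_a$ and $|\ |_b$ for the supremum norms over these two boxes. By dominance, there is $\rho$ with $e^{a-b}\le\rho<1$ such that
\begin{equation}\label{dom}
|(t-f)/t|_a\le\rho,\quad |t-f|_b\le1,\quad |(1-f)/t|_a\le1,\quad |1-f|_b\le\rho.
\end{equation}
The norm $\|g\|=\max(|g/t|_a,|g|_b)$ is equivalent to the supremum norm on $\Ocal(Q\times[a,b])$. Write
$$g=g_-+g_0+tg_+,$$
where the terms of $g_-$, $g_0$, $g_+$ have $x_n$-degree $<0$, in $[0,r]$, and $>0$, respectively. Comparing term by term, we get
$$|g_-|_b\le\|g\|,\quad |g_-|_a\le\rho\|g\|,\quad |g_+|_a\le\|g\|,\quad |g_+|_b\le\rho\|g\|.$$
Hence, by \eqref{dom}, the error
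$$g'=g-g_0-(g_-+g_+)f=g_-(1-f)+g_+(t-f)$$
satisfies $\|g'\|\le\rho\|g\|$. We repeat the process with $g'$ in place of $g$ and sum the resulting convergent series. This shows that $1,x_n,\dots,x_n^r$ generate the quotient by $(f)$ over $\Ocal(Q)$. \qed

\begin{prop}\label{param}
Let $P_0$ be a box around $u\in\R^n$ and let $Y\subset U_{P_0}$ be a closed analytic subspace of dimension at most $d$, where $0\le d\le n$. In suitable coordinates, there is a box $P=Q\times J\subset P_0$ around $u$, with $Q\subset\R^d$ and $J\subset\R^{n-d}$, such that:
\begin{itemize}
\item[(a)] the projection $Y_P\to U_Q$ is finite;
\item[(b)] $\val(Y_P)$ lies in the union of the graphs of finitely many $\Gamma$-rational affine maps $\R^d\to\R^{n-d}$.
\end{itemize}
\end{prop}

\proof We use induction on $n-d$, the case $n=d$ being trivial. If $n>d$, then the ideal of $Y$ contains some $f\ne0$. The terms of $f$ tend to $0$ uniformly, so only finitely many of them have maximal size somewhere on $P_0$. Let $E\subset\Z^n$ be the set of their exponents. Choose a primitive vector $e\in\Z^n$ such that the numbers $m\cdot e$, $m\in E$, are distinct, and change coordinates so that $e$ is the last basis vector of $\R^n$.

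The locus where two of these terms have the same size is now the graph of a $\Gamma$-rational affine function $\R^{n-1}\to\R$. Let $H$ be the union of these finitely many graphs. On every connected subset of $P_0\setminus H$, the series $f$ has a dominant term. In particular, $\val(Y)\subset H$.

Write $u=(u',u_n)$. The line $\{u'\}\times\R$ meets $H$ in a finite set. So there is a box $Q_0\times[a,b]\subset P_0$ around $u$ such that $Q_0\times\{a,b\}$ misses $H$. By Lemma \ref{division}, the algebra $B$ of $Y_{Q_0\times[a,b]}$ is finite over $\Ocal(Q_0)$. The kernel of $\Ocal(Q_0)\to B$ defines a closed subspace $Y'\subset U_{Q_0}$, and $\dim Y'=\dim B\le d$.

Apply the induction hypothesis to $Y'$ and $u'$. It changes only the first $n-1$ coordinates and gives a box $P'=Q\times J'\subset Q_0$. Put $P=P'\times[a,b]$. Then $Y_P\to Y'_{P'}$ is finite by base change, which proves (a). Property (b) follows from (b) for $Y'$ and from $\val(Y)\subset H$. \qed

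\begin{lem}\label{max}
Let $P_0$ be a box around $u$, let $Y\subset U_{P_0}$ be a closed analytic subspace, and let $g$ be an analytic function on $Y$ with $|g|\le1$. Then there are a box $P\subset P_0$ around $u$, elements $a_1,\dots,a_r\in\K^\circ$ and $\rho<1$ such that $\min_i|g-a_i|\le\rho$ on $Y_P$.
\end{lem}

\proof By \ref{facts}(b), we have $g^r+f_1g^{r-1}+\dots+f_r=0$ with $f_i\in\Ocal(P_0)$ of supremum norm $\le1$. Choose $P$ and $\eta>0$ with $P+[-\eta,\eta]^n\subset P_0$. A non-constant monomial of size $\le1$ on $P_0$ has size $\le e^{-\eta}$ on $P$. If $c_i\in\K^\circ$ is the constant term of $f_i$, it follows that $|g^r+c_1g^{r-1}+\dots+c_r|\le e^{-\eta}$ on $Y_P$. Take for the $a_i$ the roots of this polynomial and put $\rho=e^{-\eta/r}$. \qed

\section{Tropical varieties and their multiplicities}

Throughout this section, $X$ is a closed analytic subvariety of $\Tor$ of pure dimension $d$, and $T=\val(X)$. The set $T$ is closed because $\val$ is proper. By \ref{facts}(a) and the continuity of $\val$, Theorem \ref{A} follows from the next statement.

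\begin{thm}\label{structure}
The set $T$ is a locally finite union of $d$-dimensional $\Gamma$-rational polytopes, and it is totally concave.
\end{thm}

\proof Fix $u\in T$ and choose a box $P=Q\times J$ around $u$ as in Proposition \ref{param}, of diameter at most $1$. Let $\pi:T\cap P\to Q$ be the projection. Its fibres are finite by \ref{param}(b).

\medskip
{\it Step 1: The map $\pi$ is open over $\Int(Q)$.}

Let $u_1\in T\cap P$ lie over $w\in\Int(Q)$. Let $W$ be any open ball centred at $u_1$ which is so small that $\partial W$ misses $\pi^{-1}(w)$. Choose a box $Q'\subset Q$ around $w$ which misses the compact set $\pi(T\cap P\cap\partial W)$. Then
$$X'=X_{Q'\times J}\cap\val^{-1}(W)$$
is non-empty, open and closed in $X_{Q'\times J}$. So $X'$ is an affinoid space of dimension $d$, and it is finite over $U_{Q'}$ by \ref{param}(a). Since $\Ocal(Q')$ is a domain of dimension $d$, the finite homomorphism $\Ocal(Q')\to\Ocal(X')$ is injective. By lying over, $X'\to U_{Q'}$ is surjective on $\K$-points. Thus the compact set $\pi(\val(X'))$ contains $Q'\cap\Gamma^d$, and hence $Q'$. We conclude that $\pi(T\cap P\cap W)$ is a neighbourhood of $w$.

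\medskip
{\it Step 2: The polytopes.}

Let $\alpha_1,\dots,\alpha_s$ be the distinct affine maps from \ref{param}(b). Choose finitely many $\Gamma$-rational hyperplanes in $\R^d$ which cover the sets $\{\alpha_i=\alpha_j\}$, $i\ne j$. Their complement in $\Int(Q)$ is a finite union of open convex chambers. Over a chamber $C$ the graphs are disjoint, so Step 1 shows that
$$\{w\in C\mid (w,\alpha_i(w))\in T\cap P\}$$
is open in $C$. This set is also closed in $C$, hence it is empty or equal to $C$. In the second case, the graph of $\alpha_i$ over $\overline C$ is a $d$-dimensional $\Gamma$-rational polytope contained in $T\cap P$. By Step 1 again, every point of $T\cap\Int(P)$ is a limit of points of $T\cap P$ lying over chambers. So these finitely many polytopes cover $T\cap\Int(P)$. Covering the intersection of $T$ with each unit lattice cube by finitely many sets $\Int(P)$ gives the first claim.

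\medskip
{\it Step 3: Concavity at $u$.}

Near $u$, the set $T$ is described by finitely many $\Gamma$-rational inequalities. Nearby points at which the same inequalities are equalities have the same local cone. Some of these points lie in $\Gamma^n$, because $\Gamma$ is a dense $\Q$-subspace of $\R$. So we may assume that $u\in\Gamma^n$.

The convex hull of the local cone is an intersection of half-spaces $\{w\mid m\cdot w\ge0\}$ with $m\in\Z^n$. It suffices to show that each such $m$ vanishes on the local cone. Let $g=cx^m$ have size $1$ at $u$. Then $|g|\le1$ on $X_{P_0}$ for a small box $P_0$ around $u$. By Lemma \ref{max}, there is $\rho'<1$ such that, over a neighbourhood of $u$, every value of $|g|$ on $X$ is either $1$ or at most $\rho'$. On the other hand, if $w$ is in the local cone, then $e^{-t\,m\cdot w}$ is such a value for all small $t>0$. This forces $m\cdot w=0$. \qed

\begin{art}\label{det}\rm
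Let $\sigma$ be the relative interior of a $d$-dimensional $\Gamma$-rational polytope, and assume that $\sigma$ is an open subset of $T$. Let $\LL_\sigma$ be the linear space parallel to $\sigma$. For linear forms $\ell_1,\dots,\ell_d$ on $\R^n$, we denote by $\dets(\ell_1,\dots,\ell_d)$ the absolute value of the determinant of their values on a basis of $\LL_\sigma\cap\Z^n$. Exponents $m\in\Z^n$ are regarded as linear forms.
\end{art}

\begin{prop}\label{mult}
There is a number $\nu_\sigma>0$ with the following property. Let $u\in\sigma\cap\Gamma^n$, and let $y_1,\dots,y_d$ be monomials of size $1$ at $u$ whose exponents satisfy $\dets(m_1,\dots,m_d)\ne0$. Then
\begin{equation}\label{multeq}
\sum_\xi\,[\kappa(\xi):k(\tilde y_1,\dots,\tilde y_d)]=\nu_\sigma\cdot\dets(m_1,\dots,m_d),
\end{equation}
where $\xi$ runs through the points of $X_u$ at which the $\tilde y_j$ are algebraically independent over $k$.
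\end{prop}

\proof Since $\sigma$ is connected and $\sigma\cap\Gamma^n$ is dense in it, it is enough to find $\nu_\sigma$ near each point of $\sigma$. Around such a point, choose a box $P=Q\times J$ as in Proposition \ref{param} with $T\cap P\subset\sigma$. The projection $\pi:T\cap P\to Q$ has finite fibres. So the first $d$ coordinate forms $e_1,\dots,e_d$ are independent on $\LL_\sigma$, and $\pi$ is injective. Let $r$ be the generic rank of $\Ocal(X_P)$ over $\Ocal(Q)$. It is positive because $\dim X_P=d$.

Let $u\in\sigma\cap P\cap\Gamma^n$, and rescale $x_1,\dots,x_d$ to monomials $z_1,\dots,z_d$ of size $1$ at $u$. Since $\pi$ is injective, $\Ocal(X_u)$ is the base change of $\Ocal(X_P)$ along the inclusion of domains
$$\Ocal(Q)\subset\Ocal(\{\pi(u)\})=\K\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle.$$
So it has generic rank $r$, and it is reduced by \ref{facts}(a). By \ref{facts}(c), the sum in \eqref{multeq} formed with the $z_j$ instead of the $y_j$ is $r$.

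Choose integers $s\ge1$ and $a_{ji}$ with $sm_j=\sum_ia_{ji}e_i$ on $\LL_\sigma$. The matrix $a=(a_{ji})$ is non-singular. The monomial $y_j^s/\prod_iz_i^{a_{ji}}$ has size $1$ on all of $\sigma$. By Lemma \ref{max}, its residue at any $\xi\in X_u$ lies in $k^\times$. Hence the $\tilde y_j^s$ and the products $\prod_i\tilde z_i^{a_{ji}}$ generate the same field $F\subset\kappa(\xi)$ over $k$. Both $k(\tilde y)$ and $k(\tilde z)$ are algebraic over $F$, so the $\tilde y_j$ are algebraically independent if and only if the $\tilde z_j$ are. In that case $[k(\tilde y):F]=s^d$ and $[k(\tilde z):F]=|\det a|$. Therefore the sum in \eqref{multeq} is $rs^{-d}|\det a|$, and $\nu_\sigma=r/\dets(e_1,\dots,e_d)$ has the required property. \qed

\section{Theta functions and sums of squares}

From now on we are in the situation of Theorem \ref{B}, and we extend scalars to $\K$. We scale $v$ so that $\Gamma=\Q$, and hence $\Lambda\subset\Q^n$. Let $p:\Tor\to A^{\rm an}$ be the quotient map. In this section, we approximate a canonical metric by roots of Fubini--Study metrics whose corners lie on a periodic hyperplane arrangement.

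\begin{art}\label{bundles}\rm
Line bundles on $A$ have the following description (\cite{FvdP}, Chapter 6; \cite{BL}, \S2). The units on $\Tor$ are the monomials. For every line bundle $L$ on $A$, the pull-back $p^*L$ is trivial. After choosing a trivialization, the sections of $L^{\otimes N}$ are the analytic functions $\theta$ on the torus with
$$Z_\gamma(x)^N\,\theta(\gamma x)=\theta(x)\qquad(\gamma\in M),$$
where the $Z_\gamma$ are monomials satisfying $Z_{\gamma\gamma'}(x)=Z_\gamma(\gamma'x)Z_{\gamma'}(x)$. For $\lambda=\val(\gamma)$, let $e^{-z_\lambda(u)}$ be the size of $Z_\gamma$ at $u$. Then $z_\lambda(u)=z_\lambda(0)+b(u,\lambda)$ for a symmetric bilinear form $b$ on $\R^n$, which is positive definite if $L$ is ample.

Canonical metrics are unique up to a constant factor and compatible with tensor products. For even (resp.\ odd) $L$, they are characterized among continuous metrics, up to a constant factor, by the condition that $[2]^*L\cong L^{\otimes4}$ (resp.\ $[2]^*L\cong L^{\otimes2}$) is an isometry up to a constant factor (\cite{BoGu}, \S9.5).
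\end{art}

\begin{art}\label{canonical}\rm
A continuous function $f:\R^n\to\R$ with
\begin{equation}\label{auto}
f(u+\lambda)=f(u)+z_\lambda(u)\qquad(\lambda\in\Lambda)
\end{equation}
defines a metric $\|\theta\|_f=|\theta|e^{-f\circ\val}$ on $L$. By the cocycle relation, $z_\lambda(0)-\frac12b(\lambda,\lambda)$ is additive in $\lambda$. So $z_\lambda(0)=q(\lambda)$, where $q(u)$ is the sum of $\frac12b(u,u)$ and a linear form. The polynomial $q$ has rational coefficients and satisfies \eqref{auto}.

It is well known that $\metr_q$ is canonical up to a constant factor; here is the reason. Call a metric polynomial if $-\log\|e\|$ is a polynomial in $\val$ for one, and hence every, frame $e$ of $p^*L$. Such metrics are stable under tensor products and pull-back by $[2]$. Two of them on the same line bundle differ by a constant factor, since a periodic polynomial is constant. This proves the claim for even and for odd $L$. In general, $L^{\otimes2}$ is the product of an even and an odd line bundle.
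\end{art}

\begin{art}\label{squares}\rm
Let $L$ be ample. We diagonalize $b$ over $\Q$ and write each positive diagonal entry as a sum of rational squares. This gives a finite family of non-zero rational linear forms with
$$b(u,u)=\sum_{i\in I}\ell_i(u)^2.$$
Let $\varepsilon>0$ be a rational number with $\ell_i(\Lambda)\subset\varepsilon\Z$ for all $i$. There are arbitrarily small such numbers. Choose shifts $\tau_i\in\Q$, and let $\varphi_i$ be the piecewise linear interpolation of $t^2/2$ at the points of $\tau_i+\varepsilon\Z$. Its slope increases by $\varepsilon$ at each of these points. The difference $\varphi_i(t)-t^2/2$ is $\varepsilon$-periodic with values in $[0,\varepsilon^2/8]$. Therefore
$$f=q+\sum_{i\in I}\Bigl(\varphi_i\circ\ell_i-\frac12\ell_i^2\Bigr)$$
satisfies \eqref{auto} and $|f-q|\le|I|\varepsilon^2/8$. It is the sum of a linear form and of the convex functions $\varphi_i\circ\ell_i$. We call the union of parallel hyperplanes
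$$W_i=\ell_i^{-1}(\tau_i+\varepsilon\Z)$$
the $i$-th {\it wall}.
\end{art}

\begin{lem}\label{theta}
If $\varepsilon$ is small enough, then for any choice of shifts, some positive power $\metr_f^{\otimes N}$ is the Fubini--Study metric of a family of sections with the following properties. Let $\xi\in\Tor$ and $u=\val(\xi)$.
\begin{itemize}
\item[(a)] If $u$ lies on no wall, then exactly one section is maximal at $p(\xi)$.
\item[(b)] If $u\in W_i$ for exactly one $i$, then exactly two sections are maximal at $p(\xi)$. In a suitable order, their quotient has the same residue at $\xi$ as a monomial with exponent $N\varepsilon\ell_i$ and size $1$ at $u$.
\end{itemize}
\end{lem}

\proof The walls cut $\R^n$ into closed $n$-dimensional cells $\Delta$ of diameter $O(\varepsilon)$, which form finitely many $\Lambda$-orbits. For small $\varepsilon$, distinct cells in one orbit are disjoint. Let $h_\Delta$ be the rational affine function which agrees with $f$ on $\Delta$. By the shape of the $\varphi_i$, we have $h_\Delta\le f$, with equality exactly on $\Delta$. By \eqref{auto},
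\begin{equation}\label{shift}
h_{\Delta-\lambda}(u)=h_\Delta(u+\lambda)-z_\lambda(u).
\end{equation}
Pick one cell $\Delta$ in each orbit. Choose $N\ge1$ such that these $Nh_\Delta$ have integral slopes, and choose monomials $t_\Delta$ of size $e^{Nh_\Delta}$. For $\gamma\in M$ and $\lambda=\val(\gamma)$, put
$$t_{\Delta-\lambda}(x)=Z_\gamma(x)^N\,t_\Delta(\gamma x).$$
By \eqref{shift}, this monomial has size $e^{Nh_{\Delta-\lambda}}$. Moreover, $h_{\Delta-\lambda}(u)=-\frac12b(\lambda,\lambda)+O(1+|\lambda|)$ locally uniformly in $u$. Hence
$$\theta_\Delta=\sum_{\lambda\in\Lambda}t_{\Delta-\lambda}$$
converges on the torus. By the cocycle relation, it is a section of $L^{\otimes N}$.

At most one cell $\Delta'$ of the orbit of $\Delta$ contains $u$. If there is none, then $|\theta_\Delta(\xi)|<e^{Nf(u)}$. Otherwise
$$|\theta_\Delta(\xi)-t_{\Delta'}(\xi)|<|t_{\Delta'}(\xi)|=e^{Nf(u)}.$$
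So $\max_\Delta|\theta_\Delta|=e^{Nf\circ\val}$. Thus the $\theta_\Delta$ generate $L^{\otimes N}$ and define the metric $\metr_f^{\otimes N}$, and the maximal sections at $p(\xi)$ correspond to the cells containing $u$. In (a) there is one such cell. In (b) there are two, and the slopes of $f$ on them differ by $\varepsilon\ell_i$. \qed

\section{Canonical measures as limits of Riemann sums}

We now prove Theorem \ref{B}, together with a formula for the density. By \ref{measures}, the measure $\mu$ is a combination with positive coefficients of the measures of the irreducible components of $X_\K$. Passing to a common subdivision of their tropical varieties, we may assume that $X$ is integral over $\K$.

\begin{art}\label{faces}\rm
The map $p$ is a local isomorphism, so $\hat X=p^{-1}(X^{\rm an})$ is a closed analytic subvariety of the torus of pure dimension $d$. For $u\in\Q^n$ with class $\overline u\in\R^n/\Lambda$, the map $p$ identifies $\hat X_u$ with the fibre of $\valbar$ in $X^{\rm an}$ over $\overline u$, and it preserves the fields $\kappa(\xi)$.

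By Theorem \ref{structure}, the periodic set $T=\val(\hat X)$ is the union of the $\Lambda$-translates of finitely many rational $d$-dimensional polytopes. Take the boundaries of rational half-spaces defining these polytopes, add a fine rational coordinate grid, and form all $\Lambda$-translates. Since $\Lambda\subset\Q^n$, we get a locally finite hyperplane arrangement. The set $T$ is a disjoint union of relatively open faces of this arrangement, which we call the {\it faces} of $T$. They are finite in number modulo $\Lambda$, and their closures inject into $\R^n/\Lambda$. The $d$-dimensional faces $\sigma$ are open in $T$, and their closures cover $T$.

For such a $\sigma$, let $\nu_\sigma$ be the multiplicity of Proposition \ref{mult}. Let ${\rm vol}_\sigma$ be the image in $\R^n/\Lambda$ of the Lebesgue measure on $\sigma$, normalized so that $\LL_\sigma\cap\Z^n$ has covolume $1$. Finally, write the form of $L_j$ as $b_j(u,u)=\sum_{i\in I_j}\ell_i(u)^2$ as in \ref{squares}, with disjoint index sets $I_1,\dots,I_d$.
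\end{art}

\begin{thm}\label{formula}
We have
$$\mu=\sum_\sigma\nu_\sigma D_\sigma\,{\rm vol}_\sigma,\qquad
D_\sigma=\sum_{i_1\in I_1,\dots,i_d\in I_d}\dets(\ell_{i_1},\dots,\ell_{i_d})^2,$$
where $\sigma$ runs through the $d$-dimensional faces of $T$ modulo $\Lambda$. Every $D_\sigma$ is positive.
\end{thm}

By the Cauchy--Binet formula, $D_\sigma$ is the coefficient of $t_1\cdots t_d$ in the Gram determinant of $\sum_jt_jb_j$ on $\LL_\sigma\cap\Z^n$. In particular, it does not depend on the choice of the $\ell_i$.

\medskip
\proof Since $b_j$ is positive definite, the forms $\ell_i$, $i\in I_j$, span the dual of $\LL_\sigma$. So we can pick $i_1,\dots,i_d$ successively such that $\ell_{i_1},\dots,\ell_{i_d}$ are independent on $\LL_\sigma$. This proves $D_\sigma>0$.

Put $I=I_1\cup\dots\cup I_d$, and let $\varepsilon>0$ be a small rational number with $\ell_i(\Lambda)\subset\varepsilon\Z$ for all $i\in I$.

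\medskip
{\it Step 1: The shifts can be chosen so that, for every face $\omega$ of $T$ and every $u\in\omega$, the forms $\ell_i$ with $u\in W_i$ are linearly independent on the linear space parallel to $\omega$.}

Suppose that a subfamily $(\ell_i)_{i\in I'}$ is dependent on that space. Fix a relation $\sum_{i\in I'}a_i\ell_i=c$ on $\omega$, with a constant $c$ and integers $a_i$ which are not all zero. If the walls $W_i$, $i\in I'$, have a common point on $\omega$, then $\sum_{i\in I'}a_i\tau_i\in c+\varepsilon\Z$. The walls are $\Lambda$-periodic, so only finitely many pairs $(\omega,I')$ have to be considered. It is therefore enough to take $(\tau_i)\in\Q^I$ outside a locally finite union of hyperplanes.

\medskip
With these shifts, let $f_j$ be the function of \ref{squares} for $L_j$, and let $N_j$ be as in Lemma \ref{theta}. Let $\mu_\varepsilon$ be defined like $\mu$, but with the metrics $\metr_{f_j}$. It has finite support by \eqref{dirac}.

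\medskip
{\it Step 2: We have}
\begin{equation}\label{riemann}
\mu_\varepsilon=\sum_\sigma\nu_\sigma\sum_{i_1\in I_1,\dots,i_d\in I_d}\varepsilon^d\,\dets(\ell_{i_1},\dots,\ell_{i_d})\sum_{u\in\sigma\cap W_{i_1}\cap\dots\cap W_{i_d}}\delta_{\overline u}.
\end{equation}

Let $u\in T$. By Lemmas \ref{theta}(a) and \ref{mass}(a), there is no mass at $\overline u$ unless $u$ lies on a wall $W_{i_j}$ with $i_j\in I_j$ for every $j$. Suppose that it does. By Step 1, the face $\sigma$ containing $u$ has dimension $d$, we have $\dets(\ell_{i_1},\dots,\ell_{i_d})\ne0$, and $u$ lies on no further wall. In particular, $u$ is the unique solution of a rational linear system, so $u\in\Q^n$.

By Lemmas \ref{theta}(b) and \ref{mass}(b), the number $N_1\cdots N_d\cdot\mu_\varepsilon(\{\overline u\})$ is the sum in \eqref{multeq}, formed on $\hat X_u$ with monomials of exponents $N_j\varepsilon\ell_{i_j}$. Proposition \ref{mult} now gives
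$$\mu_\varepsilon(\{\overline u\})=\nu_\sigma\,\varepsilon^d\,\dets(\ell_{i_1},\dots,\ell_{i_d}),$$
which proves \eqref{riemann}.

\medskip
{\it Step 3: Passage to the limit.}

Let $\varepsilon$ tend to $0$. By \ref{canonical} and \ref{squares}, the metrics $\metr_{f_j}$ converge uniformly to constant multiples of the canonical metrics. They are roots of metrics given by nef models, so $\mu_\varepsilon\to\mu$ weakly by \ref{measures}.

Now fix $\sigma$ and $i_1,\dots,i_d$ with $D=\dets(\ell_{i_1},\dots,\ell_{i_d})\ne0$. The lattice
$$G=\{w\in\LL_\sigma\mid\ell_{i_1}(w),\dots,\ell_{i_d}(w)\in\Z\}$$
has covolume $1/D$. The set $\sigma\cap W_{i_1}\cap\dots\cap W_{i_d}$ is the intersection of $\sigma$ with a translate of $\varepsilon G$. By the convergence of Riemann sums, the measure $\varepsilon^dD\sum_u\delta_{\overline u}$ in \eqref{riemann} tends weakly to $D^2\,{\rm vol}_\sigma$, whatever the translates are. Adding these finitely many limits proves the formula, and with it Theorem \ref{B}. \qed

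\small
\begin{thebibliography}{FRSS}

\bibitem[Ber1]{Ber1} V.~G. Berkovich: Spectral theory and analytic geometry over non-archimedean fields. Math. Surveys Monogr. 33, AMS (1990).

\bibitem[Ber2]{Ber2} V.~G. Berkovich: Smooth $p$-adic analytic spaces are locally contractible. II. In: Geometric aspects of Dwork theory, de Gruyter, 293--370 (2004).

\bibitem[BiGr]{BiGr} R. Bieri, J.~R.~J. Groves: The geometry of the set of characters induced by valuations. J. Reine Angew. Math. 347, 168--195 (1984).

\bibitem[BoGu]{BoGu} E. Bombieri, W. Gubler: Heights in Diophantine geometry. Cambridge University Press (2006).

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert: Non-Archimedean analysis. Grundlehren Math. Wiss. 261, Springer (1984).

\bibitem[BL]{BL} S. Bosch, W. L\"utkebohmert: Degenerating abelian varieties. Topology 30, 653--698 (1991).

\bibitem[Ch]{Ch} A. Chambert-Loir: Mesures et \'equidistribution sur les espaces de Berkovich. J. Reine Angew. Math. 595, 215--235 (2006).

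\bibitem[CD]{CD} A. Chambert-Loir, A. Ducros: Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich. arXiv:1204.6277.

\bibitem[Co]{Co} B. Conrad: Irreducible components of rigid spaces. Ann. Inst. Fourier 49, 473--541 (1999).

\bibitem[Du]{Du} A. Ducros: Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles. Confluentes Math. 4 (2012). arXiv:1203.6498.

\bibitem[EKL]{EKL} M. Einsiedler, M. Kapranov, D. Lind: Non-archimedean amoebas and tropical varieties. J. Reine Angew. Math. 601, 139--157 (2006).

\bibitem[EGS]{EGS} P. Engel, O. de Gaay Fortman, S. Schreieder: Combinatorics and Hodge theory of degenerations of abelian varieties: A survey of the Mumford construction. arXiv:2507.15695.

\bibitem[FRSS]{FRSS} T. Foster, J. Rabinoff, F. Shokrieh, A. Soto: Non-Archimedean and tropical theta functions. Math. Ann. 372, 891--914 (2018).

\bibitem[FvdP]{FvdP} J. Fresnel, M. van der Put: Rigid analytic geometry and its applications. Progr. Math. 218, Birkh\"auser (2004).

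\bibitem[Gu1]{Gu1} W. Gubler: Tropical varieties for non-archimedean analytic spaces. Invent. Math. 169, 321--376 (2007). arXiv:math/0609383.

\bibitem[Gu2]{Gu2} W. Gubler: The Bogomolov conjecture for totally degenerate abelian varieties. Invent. Math. 169, 377--400 (2007).

\bibitem[Gu3]{Gu3} W. Gubler: Non-archimedean canonical measures on abelian varieties. Compos. Math. 146, 683--730 (2010).

\bibitem[GK]{GK} W. Gubler, K. K\"unnemann: A tropical approach to nonarchimedean Arakelov geometry. Algebra Number Theory 11, 77--180 (2017).

\bibitem[GS]{GS} W. Gubler, S. Stadl\"oder: Monge--Amp\`ere measures for toric metrics on abelian varieties. arXiv:2204.12179.

\bibitem[Li]{Li} C. Lin: Non-archimedean Monge--Amp\`ere measures for toric metrics on subvarieties of toric varieties. arXiv:2609.12969.

\bibitem[Ma]{Ma} F. Martin: Dimensions in non-Archimedean geometries. arXiv:1401.6942.

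\bibitem[Ra]{Ra} J. Rabinoff: Tropical analytic geometry, Newton polygons, and tropical intersections. Adv. Math. 229, 3192--3255 (2012).

\end{thebibliography}
\end{document}
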